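\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\from}{\colon\thinspace}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\interior}{int}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Essential Shifts and Asymptotic Dimension: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

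\begin{abstract}
Grant, Rafi and Verberne proved that the mapping class group of a stable surface has infinite
asymptotic dimension when it is generated by a coarsely bounded set and contains an essential
shift. We give a short proof of this theorem. It rests on the classification of surfaces, and
it needs neither the structure theory of Mann and Rafi nor an explicit generating set.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma$ is a connected, oriented, second-countable surface without boundary, and
$\Map(\Sigma)$ is its group of isotopy classes of orientation preserving homeomorphisms.
We write $E$ for the space of ends and $E^G$ for the closed subset of non-planar ends.
Homeomorphisms between sets of ends are always required to respect $E^G$. A clopen neighborhood
$D$ of an end $z$ is \emph{stable} if each neighborhood of $z$ contains a clopen neighborhood
of $z$ homeomorphic to $D$, and $\Sigma$ is \emph{stable} if all of its ends have such
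neighborhoods.

Following Rosendal \cite{Rose}, a subset of $\Map(\Sigma)$ is \emph{coarsely bounded} (CB) if
it is bounded in all compatible left-invariant metrics. The group is \emph{CB generated} if it
is generated by a CB neighborhood of the identity together with finitely many elements. All
such generating sets give quasi-isometric word metrics, so the asymptotic dimension of
$\Map(\Sigma)$ is then defined. For surfaces of finite type it is finite, by work of Bestvina,
Bromberg and Fujiwara \cite{BBF}.

A surface of infinite type may contain a strip that runs between two different ends and carries
a bi-infinite row of copies of one surface, which we call \emph{blocks}. The associated
\emph{shift} $h$ moves each block to the next (see Section~\ref{SubSec:Shifts}). It is
\emph{essential} if $\langle h \rangle$ is not CB in $\Map(\Sigma)$. We give a new proof of the
main theorem of Grant, Rafi and Verberne \cite[Theorem 1.1]{GRV}, in the following form.

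\begin{theorem}[Main Theorem]\label{Thm:Main}
Let $\Sigma$ be a stable surface such that $\Map(\Sigma)$ is CB generated and contains an
essential shift. Then, for every $d \geq 1$, some homomorphism $\ZZ^d \to \Map(\Sigma)$ is a
quasi-isometric embedding. In particular, $\asdim \Map(\Sigma) = \infty$.
\end{theorem}

Kopreski and Shaji \cite{KS} later proved that a non-displaceable subsurface also forces
infinite asymptotic dimension, and the coarse rank of these groups is studied in
\cite{BNQR, BNV}. These papers refer to \cite{GRV} for the case of an essential shift.

The proof in \cite{GRV} starts from the description of maximal ends and the generating set of
Mann and Rafi \cite{MR}. It passes to a finite index subgroup and shows, by following the image
of the strip under explicit words, that an essential shift forces an invariant splitting of a
set of ends. It then builds two length functions and embeds an infinite cube by means of
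fractional twists.

Our main simplification is to define the splitting directly from coarse boundedness. Roughly,
we link two ends if they lie in a subsurface whose mapping classes form a CB set. The resulting
partition is invariant by construction and finite by compactness. A telescoping product shows
that a shift between two ends in the same class is not essential. This one argument covers
handles, ends of countable type and ends of Cantor type. A shift between different classes
gives copies of $\ZZ^d$.

Several ingredients come from earlier work. Cutting a shift into parallel shifts, relaying
blocks through intermediate ends, and measuring the ends or the homology that cross a curve are
ideas from \cite[Sections 5 and 7]{GRV}. We express the last of these as the rank of an
operator, a linear version of the familiar length $\abs{gX \triangle X}$ of a commensurating
action. The use of commuting shifts in place of the cube follows Domat, Hoganson and Kwak
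\cite[Section 9.2]{DHK}, who work with infinite graphs; see also \cite[Corollary B]{DHL}.
Lemma~\ref{Lem:Absorb} is a variant of \cite[Lemma 4.18]{MR}. We prove all of these steps here.
We do not reprove the further results of \cite{GRV}, such as the purely topological criterion
for a shift to be essential.

\subsection*{Outline of the paper}
Section~\ref{Sec:Background} lists the standard facts we use. In Section~\ref{Sec:Partition} we
reduce to elementary shifts and define the partition. We construct the length function in
Section~\ref{Sec:Length} and the copies of $\ZZ^d$ in Section~\ref{Sec:Flats}.
Section~\ref{Sec:Inessential} contains the telescoping argument and the proof of
Theorem~\ref{Thm:Main}.

\section{Asymptotic dimension, surfaces and shifts}\label{Sec:Background}

\subsection{Coarse geometry}
We need only one property of asymptotic dimension.

\begin{fact}[see \cite{BD}]\label{Fact:Asdim}
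If $\ZZ^d$ embeds quasi-isometrically in a metric space $Z$, then $\asdim Z \geq d$.
\end{fact}

By the triangle inequality, finite unions, finite products, inverses and conjugates of CB sets
are CB. For a compact subsurface $K$, let $\nu_K$ be the group of mapping classes with a
representative that is the identity on $K$. These groups form a neighborhood basis of the
identity in $\Map(\Sigma)$.

\subsection{Pieces}
Subsurfaces are closed as subsets of $\Sigma$. If a subsurface $W$ has compact boundary, its
ends form a clopen set $E(W) \subset E$. A \emph{piece} is a connected oriented surface whose
boundary is a single circle, and a \emph{handle} is a compact piece of genus one. The following
are standard consequences of the classification of surfaces \cite{Rich}.

\begin{fact}\label{Fact:Pieces}
\leavevmode
\begin{enumerate}
\item If two pieces have the same genus and homeomorphic end spaces, then every orientation
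preserving homeomorphism between their boundaries extends to a homeomorphism between the pieces.
\item Every clopen subset of $E$ is the end space of a piece in $\Sigma$ of zero or infinite genus.
\item Every compact subset of $\Sigma$ lies in the interior of a compact connected subsurface
whose complementary components are interiors of pieces. In particular, pieces give a
neighborhood basis at each end.
\end{enumerate}
\end{fact}

\subsection{Shifts}\label{SubSec:Shifts}
Let $P$ be a piece. In $\RR \times [-1,1]$, with coordinates $(s,t)$, replace the disk of radius
$1/4$ about $(i,0)$ by a copy $P_i$ of $P$, for each $i \in \ZZ$. Suppose the resulting strip
$\sigma$ is embedded as a subsurface of $\Sigma$, converging to an end $x$ as $s \to -\infty$
and to an end $y \neq x$ as $s \to +\infty$. The \emph{shift from $x$ to $y$ with block $P$} is
the homeomorphism $h$ that is the identity off $\sigma$, identifies $P_i$ with $P_{i+1}$, and is
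given on the rest of $\sigma$ by
\[
h(s,t) = (s + \beta(t),\, t), \qquad \beta(t) = \min\{1,\, 2 - 2\abs{t}\}.
\]
The way the translation is damped does not affect the mapping class: by the Alexander trick, a
homeomorphism of $\RR \times [0,1]$ is determined up to isotopy rel boundary by its boundary
values. When we describe a subset of $\sigma$ by inequalities, $P_i$ takes the place of the disk
it replaced.

\section{A partition of the ends}\label{Sec:Partition}

From now on, $\Sigma$ is stable, $\calS$ is a CB generating set for $\Map(\Sigma)$, and
$\norm{\cdot}_\calS$ is the word length.

\subsection{Elementary shifts}

\begin{lemma}\label{Lem:Split}
Let $h$ be a shift from $x$ to $y$ whose block $P_0$ is a disk with $r$ disjoint subdisks
replaced by pieces $Q_1, \dots, Q_r$. Then $h = h_1 \cdots h_r$ in $\Map(\Sigma)$, where the
$h_j$ are disjointly supported shifts from $x$ to $y$, and $h_j$ has blocks $h^i(Q_j)$,
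$i \in \ZZ$.
\end{lemma}

\begin{proof}
Choose coordinates on the disk so that the subdisks are round and occupy disjoint ranges of
heights. The translates of the $Q_j$ then lie in $r$ disjoint horizontal substrips. Let $h_j$ be
the shift along the $j$-th one. The maps $h$ and $h_1 \cdots h_r$ agree outside $r+1$ horizontal
strips that contain no blocks, so they are isotopic.
\end{proof}

\begin{definition}
A shift with block $P$ is \emph{elementary} if one of the following holds.
\begin{itemize}
\item[(H)] $P$ is a handle.
\item[(E)] $P$ has zero or infinite genus, and it has an end $z$ such that every neighborhood
of $z$ in $E(P)$ contains a clopen copy of $E(P)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{Lem:Elementary}
If $\Map(\Sigma)$ contains an essential shift, then it contains an essential elementary shift.
\end{lemma}

\begin{proof}
Let $h$ be an essential shift and let $P = P_0$ be one of its blocks. Cover $E(P)$ by stable
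neighborhoods of finitely many distinct points $z_j \in E(P)$. Shrink this cover to a clopen
partition $E(P) = \bigsqcup D_j$ with $z_j \in D_j$, by first reserving a small neighborhood for
each $z_j$ and then distributing the rest. Every neighborhood of $z_j$ contains a clopen copy of
its stable neighborhood, and hence of $D_j$.

By Fact~\ref{Fact:Pieces}, $P$ is homeomorphic to a disk with subdisks replaced by pieces of zero
or infinite genus with end spaces $D_j$, and by $g$ handles if $P$ has finite genus $g$. So
Lemma~\ref{Lem:Split} writes $h$ as a product of commuting elementary shifts $h_1, \dots, h_r$.
Since $\langle h \rangle \subset \langle h_1 \rangle \cdots \langle h_r \rangle$, one of them is
essential.
\end{proof}

\subsection{The equivalence relation}\label{SubSec:Relation}
Fix an elementary shift $h$ from $x$ to $y$, with strip $\sigma$ and blocks $P_i \cong P$. In
case (H), let $A = E^G$. In case (E), let $O$ be the $\Map(\Sigma)$--orbit of $z \in E(P_0)$ and
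let $A$ be the set of accumulation points of $O$. In both cases $A$ is compact and
$\Map(\Sigma)$--invariant. It contains $x$ and $y$, because the blocks converge to these ends.

\begin{definition}
A set $Y \subset \Sigma$ is \emph{small} if the homeomorphisms that are the identity outside $Y$
represent a CB subset of $\Map(\Sigma)$. Let $\sim$ be the equivalence relation on $A$ generated
by declaring $a \sim b$ whenever $a$ and $b$ are ends of one small piece.
\end{definition}

Subsets of small sets are small, and so are their images under orientation preserving
homeomorphisms of $\Sigma$. Hence $\Map(\Sigma)$ permutes the equivalence classes. Some $\nu_K$
is CB, so $\Sigma - K$ is small and every end is an end of a small piece. Hence the classes are
open in $A$. By compactness, \emph{there are finitely many classes, and each is clopen in $A$}.

\section{The length function}\label{Sec:Length}

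By a \emph{region} we mean one of the subsurfaces into which finitely many disjoint separating
simple closed curves cut $\Sigma$. We define a real vector space $M$ and, for each region $W$, a
subspace $M(W)$. In case (E), $M$ has basis $O$ and $M(W)$ is spanned by $O \cap E(W)$. In case
(H), $M$ is the quotient of $H_1(\Sigma;\RR)$ by the radical of the intersection form, and $M(W)$
is the image of $H_1(W;\RR)$. The group $\Map(\Sigma)$ acts linearly on $M$ with
$gM(W) = M(gW)$, and:
\begin{enumerate}
\item[(a)] if disjoint separating curves cut $\Sigma$ into $W_1, \dots, W_r$, then
$M = \bigoplus M(W_j)$;
\item[(b)] if $E(W) \cap A = \emptyset$, then $M(W)$ is finite dimensional;
\item[(c)] $M(P_i) \neq 0$ for every $i$.
\end{enumerate}
In case (E) these are immediate, using compactness of $E(W)$ for (b). In case (H), the $M(W_j)$
span $M$ by Mayer--Vietoris, and they are mutually orthogonal for a non-degenerate form. This
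gives (a) and shows that the form is non-degenerate on each $M(W)$. Thus $\dim M(W)$ is twice
the genus of $W$, which gives (b) and (c).

For a piece $W \subset \Sigma$, let $\pi_W \from M \to M$ be the projection onto $M(W)$ given by
applying (a) to the curve $\partial W$. Note that $g \pi_W g^{-1} = \pi_{gW}$.

\begin{lemma}\label{Lem:FiniteRank}
If $W$ and $W'$ are pieces with $E(W) \cap A = E(W') \cap A$, then $\pi_W - \pi_{W'}$ has finite
rank.
\end{lemma}

\begin{proof}
Cut $\Sigma$ into a compact region containing $\partial W \cup \partial W'$ in its interior and
finitely many pieces $V_j$, and decompose $M$ as in (a). If $V_j$ has an end in $A$, then it is
contained in both $W$ and $W'$ or is disjoint from both, so $\pi_W = \pi_{W'}$ on $M(V_j)$. The
other summands are finite dimensional by (b).
\end{proof}

Each equivalence class $X$ is the intersection of $A$ with a clopen subset of $E$. So we may fix
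a piece $W_X$ with $E(W_X) \cap A = X$. Write $\pi_X = \pi_{W_X}$ and, for $g \in \Map(\Sigma)$,
set
\[
\norm{g} = \sum_{X \in A/\sim} \rank \big( g\,\pi_X - \pi_{gX}\, g \big).
\]

\begin{proposition}\label{Prop:Length}
There is a constant $C > 0$ such that $\norm{g} \leq C \norm{g}_\calS$ for all
$g \in \Map(\Sigma)$.
\end{proposition}

\begin{proof}
Lemma~\ref{Lem:FiniteRank}, applied to $gW_X$ and $W_{gX}$, shows that $\norm{g}$ is finite. The
identity
\[
fg\,\pi_X - \pi_{fgX}\,fg
= f \big( g\,\pi_X - \pi_{gX}\,g \big) + \big( f\,\pi_{gX} - \pi_{fgX}\,f \big) g
\]
gives $\norm{fg} \leq \norm{f} + \norm{g}$ and, with $f = g^{-1}$, also
$\norm{g^{-1}} = \norm{g}$. Moreover, $\norm{\cdot}$ vanishes on $\nu_K$ when the interior of $K$
contains all the curves $\partial W_X$. Therefore, adding $\norm{f^{-1}g}$ to a compatible
left-invariant metric gives another such metric. Since $\calS$ is CB, $\norm{\cdot}$ is bounded
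on $\calS$, and the claim follows by subadditivity.
\end{proof}

\section{Infinite asymptotic dimension}\label{Sec:Flats}

\begin{proposition}\label{Prop:Flats}
If $x \not\sim y$, then for every $d \geq 1$ some homomorphism $\ZZ^d \to \Map(\Sigma)$ is a
quasi-isometric embedding.
\end{proposition}

\begin{proof}
The map $h^d$ is a shift whose block is a disk with subdisks replaced by $P_1, \dots, P_d$.
Lemma~\ref{Lem:Split} gives commuting shifts $h_1, \dots, h_d$, where $h_j$ sends $P_i$ to
$P_{i+d}$ if $i \equiv j \pmod d$ and fixes the other blocks. Consider the homomorphism
\[
(n_1, \dots, n_d) \longmapsto g = h_1^{n_1} \cdots h_d^{n_d}.
\]
Let $X$ be the class of $x$. Since $g$ fixes $x$, we have $gX = X$. The piece $W_X$ has $x$ as an
end, but not $y$. So there is an $m \geq 1$ with $P_i \subset W_X$ for $i \leq -m$ and
$P_i \cap W_X = \emptyset$ for $i > m$.

Write $g(P_i) = P_{i'}$. For exactly $\sum \abs{n_j}$ indices $i$, one of $i, i'$ is positive and
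the other is not. Discard those for which $i$ or $i'$ lies in $(-m,m]$; there are at most $4m$ of
them. For each remaining $i$, one of $P_i, P_{i'}$ lies in $W_X$ and the other is disjoint from
it. Hence $g\pi_X - \pi_X g$ equals $\pm g$ on $M(P_i)$, and its image contains $M(P_{i'})$.
These subspaces are independent by (a) and non-zero by (c). With
Proposition~\ref{Prop:Length}, this gives
\[
\frac 1C \Big( \sum_j \abs{n_j} - 4m \Big) \leq \frac 1C \norm{g} \leq \norm{g}_\calS
\leq \Big( \max_j \norm{h_j}_\calS \Big) \sum_j \abs{n_j}. \qedhere
\]
\end{proof}

\section{Shifts between equivalent ends}\label{Sec:Inessential}

It remains to show that $h$ is not essential when $x \sim y$. We need two observations: an end in
$A$ can absorb blocks, and smallness does not depend on the route taken by a band.

\begin{lemma}\label{Lem:Absorb}
Let $N \subset \Sigma$ be a piece with an end $a \in A$, and let $N'$ be obtained from $N$ by
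replacing $n$ disjoint disks in its interior with copies of $P$. Then there is a homeomorphism
$N' \to N$ that is the identity on the boundary.
\end{lemma}

\begin{proof}
We apply Fact~\ref{Fact:Pieces}(1). If $P$ has positive genus, then $A \subset E^G$ and $N$ has
infinite genus. So $N$ and $N'$ always have the same genus. In case (H) they also have the same
ends. In case (E), every neighborhood of $a$ contains a point of $O - \{a\}$, and hence a clopen
copy of $E(P)$ that misses $a$. Thus $E(N)$ contains disjoint clopen copies $D_1, D_2, \dots$ of
$E(P)$ converging to $a$. Send each $D_i$ to $D_{i+n}$, send the $n$ new copies of $E(P)$ to
$D_1, \dots, D_n$, and fix all other ends. This is a homeomorphism $E(N') \to E(N)$.
\end{proof}

A \emph{band} joining disjoint subsurfaces $Y$ and $Y'$ is a closed disk that meets each of them
in a single common boundary arc.

\begin{lemma}\label{Lem:Band}
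Let $Y$ and $Y'$ be connected subsurfaces in the interior of a small piece $U$, each bounded by
one circle or one line. Suppose a simple closed curve $\gamma$ separates $Y$ from $Y'$ in
$\Sigma$. Then $Y \cup B \cup Y'$ is small for every band $B \subset \Sigma$ joining them.
\end{lemma}

\begin{proof}
Since $\partial Y$ and $\partial Y'$ are connected, so is $\interior(U) - (Y \cup Y')$. Hence
there is a band $B' \subset U$ joining $Y$ and $Y'$ along the same two arcs as $B$. In the surface
$\Sigma - \interior(Y \cup Y')$, choose a compact connected subsurface $F$ that is a neighborhood
of $B \cup B' \cup \gamma$. The two arcs are on opposite sides of $\gamma$, so they lie on
different boundary circles of $F$. Therefore neither band separates $F$, and cutting along
either one gives the same compact surface. By the change of coordinates principle
\cite[Section 1.3]{FM}, a homeomorphism of $F$ fixing $\partial F$ pointwise takes $B$ to $B'$.
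Extended by the identity, it takes $Y \cup B \cup Y'$ into $U$.
\end{proof}

\begin{proposition}\label{Prop:Bounded}
If $x \sim y$, then $h$ is not essential.
\end{proposition}

\begin{proof}
We find $k+1$ small sets and write each $h^n$, $n \geq 1$, as a product of $k+1$ maps supported
in them.

\smallskip\noindent\emph{The small sets.}
Choose distinct points $x = a_0, a_1, \dots, a_k = y$ of $A$ and small pieces $U_1, \dots, U_k$
with $a_{i-1}, a_i \in E(U_i)$. Choose disjoint pieces $N_0, \dots, N_k$ with $a_i \in E(N_i)$
and $N_{i-1} \cup N_i \subset U_i$. For a large $c \in \ZZ + \frac12$, the tails
\[
Y_0 = \{ s \leq -c \} \qquad\text{and}\qquad Y_k = \{ s \geq c \}
\]
of $\sigma$ lie in the interiors of $N_0$ and $N_k$. Join them by the band
\[
B_0 = \{ \abs{s} \leq c \} - \big\{ \abs{s} < c - \tfrac18,\ t > -\tfrac12 \big\} \subset \sigma,
\]
which contains the two arcs $s = \pm c$ and passes below the blocks between them. For $0<i<k$,
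choose a piece $Y_i \subset \interior(N_i)$ that has $a_i$ as an end and misses $B_0$. The
complement of $Y_0 \cup \dots \cup Y_k$ is connected. So, adding one finger at a time, we can
enlarge $B_0$ to a disk $B$ that meets every $Y_i$ in a single boundary arc. By
Lemma~\ref{Lem:Band} with $\gamma = \partial N_i$, the sets
\[
Z_i = Y_{i-1} \cup B \cup Y_i, \qquad 1 \leq i \leq k,
\]
are small. The half-strip $Z_0 = \{ s \leq c \}$ is also small. Indeed, the translation of
$\sigma$ by $-2c$, damped in an outer collar of $\partial\sigma$, is a homeomorphism of $\Sigma$
that takes $Z_0$ to $Y_0 \subset U_1$.

\smallskip\noindent\emph{The factorization.}
Fix $n \geq 1$, and form a surface $\Sigma'$ from $\Sigma$ by replacing $n$ disjoint disks in the
interior of $B_0$ with copies of $P$. We identify $\Sigma'$ with $\Sigma$ away from these disks.
For $0 \leq i \leq k$, we define a homeomorphism
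\[
\phi_i \from \Sigma' \to \Sigma \qquad \text{that is the identity outside } B \cup Y_i.
\]
For $0<i<k$, apply Lemma~\ref{Lem:Absorb} to the piece $B \cup Y_i$. Let $\phi_k$ be $h^n$ on
$Y_k$ and the identity outside $B_0 \cup Y_k$. To complete its definition we must map the
modified $B_0 \subset \Sigma'$ onto
\[
B_0 \cup \{ c \leq s \leq c + n\beta(t) \},
\]
with prescribed boundary values. Both surfaces are disks with $n$ subdisks replaced by $P$, so
Fact~\ref{Fact:Pieces}(1) provides such a map. Symmetrically, let $\phi_0$ be $h^{-n}$ on $Y_0$
and the identity outside $B_0 \cup Y_0$. Now
\[
h^n = (\phi_k \phi_{k-1}^{-1}) \cdots (\phi_1 \phi_0^{-1}) \, (\phi_0 \phi_k^{-1} h^n).
\]
The factor $\phi_i \phi_{i-1}^{-1}$ is the identity outside $Z_i$. The last factor is the
identity on $Y_k$ and off $\sigma$, and hence outside $Z_0$. The small sets $Z_0, \dots, Z_k$ do
not depend on $n$. Thus all positive powers of $h$ lie in one product of $k+1$ CB sets, and
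$\langle h \rangle$ is CB.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
By Lemma~\ref{Lem:Elementary}, there is an essential elementary shift. By
Proposition~\ref{Prop:Bounded}, its two ends are not equivalent. Proposition~\ref{Prop:Flats}
then gives the embeddings of $\ZZ^d$, and Fact~\ref{Fact:Asdim} gives
$\asdim \Map(\Sigma) = \infty$.
\end{proof}

\end{document}
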